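\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\out}{\operatorname{out}}

\title{On a Conjecture of Bang-Jensen and Jord\'an}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 2010, Bang-Jensen and Jord\'an conjectured that every
$(2k-1)$-strong semicomplete digraph on at least $2k+1$ vertices contains a
spanning $k$-strong tournament. We prove this for all sufficiently large $k$,
with no further condition on the number of vertices. The value $2k-1$ is best
possible, and the best general bound known before was $3k-2$.
\end{abstract}

\section{Introduction}

A digraph is \emph{semicomplete} if every two vertices are joined by at least
one arc. A pair joined in both directions is a \emph{digon}, and deleting one
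arc from each digon leaves a spanning tournament. A natural way to make these
deletions is to minimize the sum of the squares of the out-degrees. If an arc
$uv$ of the resulting tournament comes from a digon, then the out-degree of $u$
exceeds that of $v$ by at most one, since otherwise reversing $uv$ would lower
the sum. This choice is the analogue for orientations of Erd\H{o}s's maximum
cut argument, and it will be our starting point.

For arc-connectivity, the effect of deleting arcs from digons is well
understood. Extending a theorem of Nash-Williams, Jackson \cite{Jac} showed
that every $2k$-arc-strong digraph has a spanning $k$-arc-strong subdigraph
without digons. Jackson and Thomassen conjectured the same for
vertex-connectivity \cite{T89}. Their conjecture is open even for undirected
graphs, viewed as symmetric digraphs, where Garamv\"olgyi, Jord\'an, Kir\'aly
and Vill\'anyi \cite{GJKV} proved that connectivity $O(k^2)$ suffices; see also
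\cite{BBY}.

Recall that a digraph is \emph{$k$-strong} if it has at least $k+1$ vertices
and stays strongly connected whenever fewer than $k$ vertices are deleted. For
semicomplete digraphs, Bang-Jensen and Jord\'an \cite{BJ} proposed the
following sharper form of the Jackson--Thomassen conjecture.

\begin{conj}\label{conj}
Every $(2k-1)$-strong semicomplete digraph on at least $2k+1$ vertices contains
a spanning $k$-strong tournament.
\end{conj}

They proved the case $k=2$, and gave infinitely many $(2k-2)$-strong
semicomplete digraphs with no spanning $k$-strong tournament. Wang, Qi and Yan
\cite{WQY} proved the case $k=3$. For general $k$, the best bound we know of is
due to Guo \cite{Guo}, who showed that connectivity $3k-2$ suffices. The
conjecture is recorded as open in \cite{ZBZY}, which treats generalizations of
semicomplete digraphs. We prove it for all large $k$.

\begin{thm}\label{thm:main}
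There is a constant $k_0$ such that, for all $k\geq k_0$, every $(2k-1)$-strong
semicomplete digraph on at least $2k+1$ vertices contains a spanning $k$-strong
tournament.
\end{thm}

In particular, the Jackson--Thomassen conjecture holds for semicomplete digraphs
when $k\ge k_0$. Applying Theorem \ref{thm:main} with $k+k_0$ in place of $k$
gives a bound for every $k$ which is tight up to an additive constant.

\begin{cor}
There is a constant $c$ such that, for all $k\geq1$, every $(2k+c)$-strong
semicomplete digraph contains a spanning $k$-strong tournament.
\end{cor}

The plan of the proof has parallels in the work of Delcourt and Ferber
\cite{DF} on highly connected spanning bipartite subgraphs. They fix an extremal
structure, use K\"onig's theorem to turn connectivity into large matchings
across the relevant cuts, and then switch parts of the structure independently
at random so that every such matching contributes. Their argument loses a factor
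$\log n$. We avoid this loss because, in a minimal semicomplete digraph, each
cut interacts with only $O(k)$ vertices. To reach the exact bound, we also show
that the cuts which are nearly tight for the extremal tournament are few, and we
postpone some digons in order to repair the degrees at the end.

Two ingredients have antecedents elsewhere. Balancing degrees by reversing paths
is a standard device; see for instance \cite{BIM,FM}. Random orientations
combined with a count of small cuts were used by Bang-Jensen and Wei \cite{BW}
for digraphs of large minimum degree.

We have not tried to optimize $k_0$, and the value given by the proof is
enormous. Conjecture \ref{conj} is not settled here for $4\leq k<k_0$.

\section{Preliminary Tools}

All digraphs are finite, without loops or parallel arcs. An arc is
\emph{single} if its reverse is absent. For a digraph $H$ on $V$ and $Z\subseteq
V$, let $\out_H(Z)$ be the number of arcs leaving $Z$. If $T$ is a tournament
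and $|Z|=z$, then
\begin{equation}\label{eq:sum}
\sum_{v\in Z}d^+_T(v)=\binom z2+\out_T(Z).
\end{equation}
Thus the average out-degree on $Z$ is at least $k$ exactly when
$\out_T(Z)\geq r(z)$, where
$$r(z):=kz-\binom z2=\frac{z(2k+1-z)}2 .$$
We often use the fact that among any $z$ vertices of a tournament, one has at
least $(z-1)/2$ out-neighbors among them, and one has at least $(z-1)/2$
in-neighbors among them.

\subsection{Probabilistic Tools}

We need Hoeffding's inequality \cite{Hoe} and the symmetric Lov\'asz Local Lemma
(see \cite{AS}).

\begin{thm}\label{thm:hoeffding}
Let $\xi$ be a sum of at most $m$ independent indicator variables and let $t>0$.
Each of the events $\xi\geq\mathbb E\xi+t$ and $\xi\leq\mathbb E\xi-t$ has
probability at most $e^{-2t^2/m}$.
\end{thm}

\begin{thm}\label{thm:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually
independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with
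positive probability none of them occurs.
\end{thm}

\subsection{Cuts and Digons}

In this subsection $k\geq2$, and $D$ is a $(2k-1)$-strong semicomplete digraph
on a set $V$ of $n\geq2k+1$ vertices.

\begin{lem}\label{lem:leave}
Let $Z\subseteq V$ have size $z$, where $1\leq z\leq2k$. Then
$\out_D(Z)\geq\max\{2k-1,r(z)\}$. Moreover, if $\out_D(Z)<1.01\,r(z)$, then
$z=r(z)=2k-1$ and every vertex outside $Z$ has at most $k/50+1$ in-neighbors in
$Z$.
\end{lem}

\begin{proof}
Menger's theorem gives $\out_D(Z)\geq2k-1$. Put $t=2k-z$, so that
$r(z)=z(t+1)/2$. All out-degrees are at least $2k-1$, and hence
$\out_D(Z)\geq zt$. For $t\geq2$ this is at least $\frac43r(z)$, and for $t=1$
it equals $r(z)$. For $t=0$ we have $2k-1\geq\frac43k=\frac43r(z)$. This proves
the first assertion, and shows that $\out_D(Z)<1.01\,r(z)$ forces
$z=r(z)=2k-1$.

In that case let $y=n-z\geq2$. If $y\leq2k-2$, then every vertex outside $Z$ has
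at least $2k-y$ in-neighbors in $Z$. This gives
$\out_D(Z)\geq y(2k-y)\geq4k-4>1.01z$, a contradiction. So $y\geq2k-1$. The
heads of the arcs leaving $Z$ either make up $V\setminus Z$ or form a separating
set, so there are at least $z$ of them. Hence no vertex is the head of more than
$\out_D(Z)-(z-1)\leq k/50+1$ of these arcs.
\end{proof}

Call $D$ \emph{minimal} if no arc of a digon can be deleted without destroying
the property of being $(2k-1)$-strong.

\begin{lem}\label{lem:minimal}
If $D$ is minimal, then every vertex lies in at most $4k$ digons. Furthermore,
$|d^+_T(u)-d^+_T(v)|\leq2k$ for every digon $\{u,v\}$ and every spanning
tournament $T$ of $D$.
\end{lem}

\begin{proof}
Let $\{u,v\}$ be a digon. By minimality there is a partition $(X,S,Y)$ of $V$
with $|S|\leq2k-2$, $u\in X$ and $v\in Y$, such that $uv$ is the only arc from
$X$ to $Y$. Likewise there is a partition $(X',S',Y')$ with $|S'|\leq2k-2$,
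$v\in X'$ and $u\in Y'$, such that $vu$ is the only arc from $X'$ to $Y'$.

Suppose that $w\neq v$ forms a digon with $u$. The arc $uw$ shows that $w\notin
Y$, and the arc $wu$ shows that $w\notin X'$. If $w\in X\cap Y'$, then neither
$wv$ nor $vw$ is an arc, which is impossible. So $w\in S\cup S'$, and $u$ lies
in at most $4k-3$ digons.

In $T$ the vertex $v$ dominates $X\setminus\{u\}$, so $d^+_T(v)\geq|X|-1$, while
$d^+_T(u)\leq|X|+|S|$. Thus $d^+_T(u)-d^+_T(v)\leq2k$, and the same holds with
$u$ and $v$ exchanged.
\end{proof}

\subsection{Balanced Tournaments}

A spanning tournament $T$ of a semicomplete digraph $H$ is \emph{balanced} if it
minimizes $\sum_vd^+_T(v)^2$. It then also minimizes $\sum_vd^-_T(v)^2$, so the
notion is preserved when all arcs are reversed.

\begin{lem}\label{lem:balanced}
Let $T$ be a balanced spanning tournament of a semicomplete digraph $H$.
\begin{enumerate}[$(i)$]
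\item If an arc $uv$ of $T$ belongs to a digon of $H$, then
$d^+_T(u)\leq d^+_T(v)+1$.
\item If some vertex has out-degree less than $k$ in $T$, then there is a set
$Z$ with $1\leq|Z|\leq2k$ such that $\out_H(Z)<r(|Z|)$ and $d^+_T(u)\leq k$ for
all $u\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a directed path of $T$ from $u$ to $v\neq u$, all of whose arcs
belong to digons of $H$. Reversing $P$ changes the sum of squares by
$2(d^+_T(v)-d^+_T(u)+1)$. Hence $d^+_T(u)\leq d^+_T(v)+1$, which proves $(i)$.

Now let $d^+_T(v)\leq k-1$, and let $Z$ consist of $v$ and all vertices that
reach $v$ by such a path. All out-degrees on $Z$ are at most $k$. Every digon
between $Z$ and its complement is directed out of $Z$ in $T$, so
$\out_H(Z)=\out_T(Z)$. By \eqref{eq:sum} this is less than $r(|Z|)$. In
particular $r(|Z|)>0$, so $|Z|\leq2k$.
\end{proof}

Combining this with Lemma \ref{lem:leave}, also for the reverse digraph, gives
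the degree version of Conjecture \ref{conj}.

\begin{cor}\label{cor:degrees}
Let $k\ge2$. In a balanced spanning tournament of a $(2k-1)$-strong semicomplete
digraph on at least $2k+1$ vertices, all in-degrees and out-degrees are at least
$k$.
\end{cor}

A balanced tournament need not be $k$-strong. For example, every regular
tournament on $2k+1$ vertices is balanced in the complete digraph, but some of
them have a separating set containing only a third of the vertices.

\subsection{Main Technical Lemma}\label{sec:technical}

From now on we use the absolute constants
$$\delta=10^{-7},\qquad\rho=e^{-1200/\delta},\qquad\eta=\rho/202,\qquad
C=\lceil56/\eta\rceil,\qquad b=18C,$$
and we assume that $k$ is sufficiently large in terms of them.

Let $D$ be a minimal $(2k-1)$-strong semicomplete digraph on a set $V$ of
$n\geq2k+1$ vertices, and fix a balanced spanning tournament $T_0$ of $D$. Write
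$s(v)=d^+_{T_0}(v)$, and let $e(A,B)$ be the number of arcs of $T_0$ from $A$ to
$B$. A vertex is \emph{low} if its out-degree in $T_0$ is less than $1.05k$,
\emph{high} if its in-degree in $T_0$ is less than $1.05k$, and \emph{central}
if it is neither. There are at most $3k$ low and at most $3k$ high vertices.

A \emph{split} is a partition $(X,S,Y)$ of $V$ such that $|S|=k-1$, both $X$ and
$Y$ have more than $b$ vertices, and $D$ has no single arc from $X$ to $Y$. A
digon with one end $u\in X$ and the other end $v\in Y$ is \emph{crossing}, and
its \emph{rise} is $s(v)-s(u)$. For an integer $j$, put
$$N_j=\{v\in V:|s(v)-j|\leq7k\}.$$
The \emph{trace} of a split with $|X|=j$ is the triple
$(X\cap N_j,\,S\cap N_j,\,Y\cap N_j)$.

The next lemma says that every split has many crossing digons of one of three
kinds, and that the splits which rely on the third kind are few.

\begin{lem}\label{lem:main}
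Suppose that there is a split with $|X|=j$. Then $|N_j|\leq50k$, and every split
with $|X|=j$ has all its crossing digons inside $N_j$ and satisfies at least one
of the following.
\begin{enumerate}[$(a)$]
\item At least $Ck$ crossing digons have rise at least $-0.9k$.
\item At least $\delta k/20$ crossing digons have rise greater than $\delta k$.
\item At least $k/10$ crossing digons have two central ends and rise in
$[-\delta k,\delta k]$.
\end{enumerate}
Moreover, the splits with $|X|=j$ that satisfy neither $(a)$ nor $(b)$ have at
most $e^{k/10^5}$ different traces.
\end{lem}

\begin{proof}
Write $N=N_j$ and let $(X,S,Y)$ be a split with $|X|=j$. Every arc of $T_0$ from
$X$ to $Y$ belongs to a digon. By Lemma \ref{lem:minimal}, each $u\in X$
therefore has at most $5k$ out-neighbors outside $X$ in $T_0$, and each $v\in Y$
has at least $j-4k$ out-neighbors in $X$. So $s(u)\leq j+5k$ and
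$s(v)\geq j-4k$. The values of $s$ at the ends of a digon differ by at most
$2k$, and hence both ends of a crossing digon lie in $N$. In $T_0$, a vertex of
$X\cap N$ has at most $12k$ in-neighbors in $X$, and a vertex of $Y\cap N$ has
at most $11k$ out-neighbors in $Y$. Thus
$$|N|\leq(24k+1)+(22k+1)+(k-1)\leq50k .$$

For the rest of the proof, assume that neither $(a)$ nor $(b)$ holds. By Lemma
\ref{lem:balanced}$(i)$, a crossing digon directed from $X$ to $Y$ in $T_0$ has
rise at least $-1$. Since $(a)$ fails,
\begin{equation}\label{eq:few}
e(X,Y)<Ck .
\end{equation}

We first claim that the crossing digons contain a matching of size $k-b$. If
not, K\"onig's theorem gives a set $U$ of fewer than $k-b$ vertices meeting all
of them. The digraph $D-(S\cup U)$ is strongly connected and has no arc from
$X\setminus U$ to $Y\setminus U$, so $X\subseteq U$ or $Y\subseteq U$. Reversing
all arcs and exchanging $X$ with $Y$ preserves rises, so we may assume that
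$X\subseteq U$. Put $x=|X|$; then $b<x<k-b$. By \eqref{eq:sum} and
\eqref{eq:few},
$$\sum_{u\in X}(s(u)-k)\leq\binom x2+Ck\leq\frac{xk}2+\frac{xk}{18},$$
and all terms on the left are nonnegative by Corollary \ref{cor:degrees}. Hence
at least $x/3$ vertices $u\in X$ satisfy $s(u)\leq1.9k$. Each of them has at
least $(2k-1)-(k-1)-(x-1)>k-x$ out-neighbors in $Y$ in the digraph $D$. The
corresponding crossing digons have rise at least $k-1.9k=-0.9k$. Their number is
at least $x(k-x)/3\geq b(k-b)/3\geq Ck$, so $(a)$ holds. This contradiction
proves the claim.

Take such a matching, and let $M$ consist of its members of rise at most
$\delta k$. Since $(b)$ fails, $m:=|M|$ satisfies $k-\delta k/10\leq m\leq k$.
Let $X_M\subseteq X$ and $Y_M\subseteq Y$ be the sets of ends of $M$, and put
$E=e(S,X_M)+e(Y_M,S)$. Counting arcs of $T_0$ gives
\begin{align*}
\sum_{u\in X_M}s(u)&\leq\binom m2+m(j-m)+m(k-1)-e(S,X_M)+e(X,Y),\\
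\sum_{v\in Y_M}s(v)&\geq\binom m2+mj-e(X,Y)+e(Y_M,S).
\end{align*}
By \eqref{eq:few} we have $2e(X,Y)\leq\delta km/10$. Subtracting, the total rise
$\Sigma$ of $M$ satisfies
\begin{equation}\label{eq:rise}
\delta km\ \geq\ \Sigma\ \geq\ m(m-k+1)+E-2e(X,Y)\ \geq\ E-\frac{\delta km}5 .
\end{equation}
In particular,
\begin{equation}\label{eq:defect}
E+2e(X,Y)\leq2\delta km\leq2\delta k^2 .
\end{equation}

Next we verify $(c)$. If $\theta m$ members of $M$ have rise less than
$-\delta k$, then $\Sigma\leq(1-2\theta)\delta km$, and \eqref{eq:rise} gives
$\theta\leq3/5$. So at least $2m/5$ members of $M$ have rise in
$[-\delta k,\delta k]$. By \eqref{eq:defect}, the average of $s$ over any
$y\geq0.12k$ vertices of $X_M$ is at least
$$\frac{y-1}2+(k-1)-\frac Ey\ \geq\ 1.06k-2-17\delta k\ >\ (1.05+\delta)k .$$
Thus fewer than $0.12k$ vertices of $X_M$ have out-degree below
$(1.05+\delta)k$ in $T_0$. Symmetrically, fewer than $0.12k$ vertices of $Y_M$
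have in-degree below $(1.05+\delta)k$. If a member of $M$ has rise in
$[-\delta k,\delta k]$ and avoids these vertices, then both of its ends are
central. There are at least $2m/5-0.24k\geq k/10$ such members, so $(c)$ holds.

It remains to count traces. By \eqref{eq:defect} and averaging, some member of
$M$, with ends $u\in X$ and $v\in Y$, satisfies
$$e(S,u)+e(v,S)+e(u,Y)+e(X,v)\leq2\delta k .$$
Let $S_{uv}$ be the set of vertices $w$ for which $uw$ and $wv$ are arcs of
$T_0$. A vertex of $S\setminus S_{uv}$ is counted by one of the first two terms,
and a vertex of $S_{uv}\setminus S$ by one of the last two. So $S\cap N$ differs
from $S_{uv}\cap N$ in at most $2\delta k$ vertices. As $u,v\in N$, the number
of possibilities for $S\cap N$ is at most
$$(50k)^2\sum_{i\leq2\delta k}\binom{50k}i\leq(50k)^2
\left(\frac{25e}\delta\right)^{2\delta k}\leq(50k)^2e^{5k/10^6}.$$

Finally, suppose that $(X,S,Y)$ and $(X',S',Y')$ both satisfy \eqref{eq:few},
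that $S\cap N=S'\cap N$, and that $|X\cap N|=|X'\cap N|$. Then $X\cap Y'\cap N$
and $Y\cap X'\cap N$ have the same size $y$. Each arc of $T_0$ between these two
sets goes from $X$ to $Y$ or from $X'$ to $Y'$, so $y^2\leq2Ck$. Hence, given
$S\cap N$, there are at most $(50k+1)^{1+2\sqrt{2Ck}}=e^{o(k)}$ possibilities
for $X\cap N$. The total number of traces is at most $e^{k/10^5}$.
\end{proof}

\section{Highly Connected Semicomplete Digraphs}

We now perturb the balanced tournament at random, and then balance once more.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By deleting arcs from digons, we may assume that the given digraph $D$ is
minimal. We use the notation of Section \ref{sec:technical}.

The \emph{gap} of a digon $f=\{u,v\}$ is $|s(u)-s(v)|$. Put
$$p_f=\begin{cases}
10^{-3}&\text{if both ends of $f$ are central and its gap is at most $\delta k$,}\\
0&\text{if the gap of $f$ is greater than $0.9k$,}\\
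\eta&\text{otherwise.}
\end{cases}$$
Independently, each digon $f$ is \emph{postponed} with probability $\rho$,
\emph{reversed} with probability $p_f$, and \emph{kept} otherwise. Let $D'$ be
the semicomplete subdigraph of $D$ which contains all single arcs of $D$, both
arcs of each postponed digon, the arc of $T_0$ from each kept digon, and the arc
not in $T_0$ from each reversed digon. Call an arc \emph{firm} if it is a single
arc of $D'$. A firm arc lies in every spanning tournament of $D'$, and each arc
of $T_0$ is firm with probability at least $0.99$. The whole construction is
symmetric under reversing all arcs, which exchanges low and high vertices.

For distinct vertices $u$ and $u'$, let $W(u,u')$ be the set of vertices $w$
such that $\{u,w\}$ is a digon of $D$ and $wu'$ is an arc of $T_0$. We show that
with positive probability all of the following hold.
\begin{enumerate}[$(i)$]
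\item Every vertex lies in at most $k/50$ digons that are not kept.
\item Every set $Z$ of low vertices with $1\leq|Z|\leq2k$ satisfies
$\out_{D'}(Z)\geq r(|Z|)$.
\item If $u$ and $u'$ are distinct low vertices with $|W(u,u')|\geq k/2$, then
there are more than $b$ vertices $w$ for which $uw$ and $wu'$ are both firm.
\item Properties $(ii)$ and $(iii)$ also hold after reversing all arcs.
\item Every split $(X,S,Y)$ has a firm arc from $X$ to $Y$.
\end{enumerate}
Below, the constants implicit in $e^{-\Omega(k)}$ are absolute.

For $(i)$, a vertex lies in at most $4k$ digons, and the expected number of them
that are not kept is at most $4k(10^{-3}+\rho)\leq0.008k$. By Theorem
\ref{thm:hoeffding}, Property $(i)$ fails at a given vertex with probability
$e^{-\Omega(k)}$.

For $(ii)$, fix $Z$ and write $z=|Z|$ and $a=\out_D(Z)$. Suppose first that
$a<1.01\,r(z)$, so that $z=r(z)=2k-1$ by Lemma \ref{lem:leave}. By
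\eqref{eq:sum} we have $\sum_{u\in Z}(s(u)-k)\leq a-r(z)\leq k/50$. All terms
are nonnegative, so $s(u)\leq1.02k$ for $u\in Z$. On the other hand, Lemma
\ref{lem:leave} gives $s(w)\geq z-k/50-1=1.98k-2$ for $w\notin Z$. Every digon
between $Z$ and its complement therefore has gap greater than $0.9k$ and is
never reversed. By Lemma \ref{lem:balanced}$(i)$, it is directed out of $Z$ in
$T_0$. Hence $\out_{D'}(Z)=a\geq r(z)$ always holds in this case.

Suppose now that $a\geq1.01\,r(z)$. Let $h$ of the $a$ arcs of $D$ leaving $Z$
be absent from $T_0$. Each of these lies in $D'$ with probability at least
$\rho$. Each of the other $a-h$ lies in $D'$ with probability at least $1-\eta$,
because its tail is low. Corollary \ref{cor:degrees} and \eqref{eq:sum} give
$a-h\geq r(z)$, so
$$\mathbb E\out_{D'}(Z)-r(z)\ \geq\ (a-h-r(z))+\rho h-\eta a\ \geq\
\rho\,(a-r(z))-\eta a\ \geq\ \eta a .$$
By Theorem \ref{thm:hoeffding}, the set $Z$ violates $(ii)$ with probability at
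most $e^{-2\eta^2a}$.

To sum these bounds, let $Z$ and $Z'$ be sets of low vertices with the same
values of $z$ and $a$. Every arc between $Z\setminus Z'$ and $Z'\setminus Z$
leaves $Z$ or leaves $Z'$, so $|Z\setminus Z'|^2\leq2a$. There are thus at most
$(3k+1)^{2\sqrt{2a}}$ sets with given $z$ and $a$. Since $a\geq2k-1$ by Lemma
\ref{lem:leave}, Property $(ii)$ fails with probability at most
$$2k\sum_{a\geq2k-1}(3k+1)^{2\sqrt{2a}}\,e^{-2\eta^2a}=e^{-\Omega(k)} .$$

For $(iii)$, let $w\in W(u,u')$. If $uw$ is an arc of $T_0$, then it is firm
with probability at least $0.99$. Otherwise $k\leq s(w)\leq s(u)+1$, by
Corollary \ref{cor:degrees} and Lemma \ref{lem:balanced}$(i)$. As $u$ is low,
the digon $\{u,w\}$ then has gap at most $0.9k$, and it is reversed with
probability $\eta$. So $uw$ and $wu'$ are both firm with probability at least
$\eta/2$, independently for different $w$. Apply Theorem \ref{thm:hoeffding} to
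$\lceil k/2\rceil$ such vertices $w$, and sum over the at most $9k^2$ pairs
$(u,u')$. This shows that $(iii)$ fails with probability $e^{-\Omega(k)}$. By
symmetry, so does $(iv)$.

For $(v)$, let $j$ be such that a split with $|X|=j$ exists, and let $B_j$ be
the event that some split with $|X|=j$ has no firm arc from $X$ to $Y$. By Lemma
\ref{lem:main}, the crossing digons of a split are determined by its trace. It
is therefore enough to consider one split for each of the at most
$3^{50k}\leq e^{55k}$ traces. We bound the probability that a fixed split has no
firm arc from $X$ to $Y$, according to the three alternatives in Lemma
\ref{lem:main}.

A crossing digon of rise at least $-0.9k$ is either directed from $X$ to $Y$ in
$T_0$, or has rise at most $1$ and hence gap at most $0.9k$. In both cases it
gives a firm arc from $X$ to $Y$ with probability at least $\eta$. So under
$(a)$ the probability is at most $e^{-\eta Ck}\leq e^{-56k}$.

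A crossing digon of rise greater than $\delta k$ is directed from $X$ to $Y$ in
$T_0$, and it is kept with probability at least $1-\rho-\eta$. So under $(b)$
the probability is at most $(2\rho)^{\delta k/20}\leq e^{-56k}$.

Each digon counted in $(c)$ gives a firm arc from $X$ to $Y$ with probability at
least $10^{-3}$, whatever its direction in $T_0$. So under $(c)$ the probability
is at most $e^{-k/10^4}$. This last bound is needed for at most $e^{k/10^5}$
traces, and hence
$$\Pr(B_j)\leq e^{55k}e^{-56k}+e^{k/10^5}e^{-k/10^4}=e^{-\Omega(k)} .$$

We apply Theorem \ref{thm:LLL} to the following bad events: the failure of $(i)$
at $v$, for each vertex $v$; the events $B_j$; and the single event that one of
$(ii)$--$(iv)$ fails. These are determined, respectively, by the digons at $v$,
the digons inside $N_j$, and the digons meeting a low or high vertex. So each
bad event is determined by $O(k^2)$ digons. Each digon is involved in $O(k)$ bad
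events, since a vertex belongs to $N_j$ for at most $14k+1$ values of $j$. Every
bad event is therefore mutually independent of all but $O(k^3)$ others, and it
has probability $e^{-\Omega(k)}$. For large $k$ there is consequently an outcome
satisfying $(i)$--$(v)$.

Fix such an outcome, and let $T$ be a balanced spanning tournament of $D'$. By
$(i)$, the tournaments $T$ and $T_0$ differ in at most $k/50$ arcs at each
vertex. In particular,
\begin{equation}\label{eq:low}
\text{every vertex $u$ with $d^+_T(u)\leq k+b$ is low.}
\end{equation}
If $T$ had a vertex of out-degree less than $k$, then the set $Z$ given by Lemma
\ref{lem:balanced}$(ii)$, applied to $D'$, would consist of low vertices and
would violate $(ii)$. So all out-degrees in $T$ are at least $k$, and by
symmetry so are all in-degrees.

Suppose that $T$ is not $k$-strong. Then there is a partition $(X,S,Y)$ of $V$,
with $X$ and $Y$ nonempty and $|S|\leq k-1$, such that $T$ has no arc from $X$
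to $Y$. Moving vertices into $S$ if necessary, we may assume that $|S|=k-1$. We
distinguish two cases.

\medskip
\textbf{Case 1:} Both $X$ and $Y$ have more than $b$ vertices. All single arcs
of $D$ lie in $T$, so $(X,S,Y)$ is a split. By $(v)$ there is a firm arc from
$X$ to $Y$. This arc lies in $T$, a contradiction.

\medskip
\textbf{Case 2:} One of $X$ and $Y$ has at most $b$ vertices. By symmetry and
$(iv)$, we may assume that it is $X$. Every $u\in X$ satisfies
$k\leq d^+_T(u)\leq|X|+k-2$. Hence $X$ contains distinct vertices $u$ and $u'$,
and both are low by \eqref{eq:low}.

In $D$ the vertex $u$ has at least $k-b$ out-neighbors $w\in Y$. For each of
them, $wu$ and $wu'$ are arcs of $T$, so $\{u,w\}$ is a digon of $D$. By $(i)$,
all but at most $k/50$ of the arcs $wu'$ lie in $T_0$. Thus
$|W(u,u')|\geq k/2$, and $(iii)$ provides more than $b$ vertices $w'$ for which
$uw'$ and $w'u'$ are arcs of $T$. These vertices lie in $X\cup S$ and are not
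out-neighbors of $u'$ in $T$. Therefore
$$d^+_T(u')\leq|X|+|S|-(b+1)<k,$$
which is again a contradiction.

\medskip
Hence $T$ is a spanning $k$-strong tournament of $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th
ed., Wiley, 2016.

\bibitem{BBY} H. Bai, J. Bang-Jensen and J. Yan, Sharp connectivity thresholds
for mixed rigidity packings and improved bounds for highly connected
orientations of graphs, arXiv:2609.24463 (2026).

\bibitem{BJ} J. Bang-Jensen and T. Jord\'an, Spanning 2-strong tournaments in
3-strong semicomplete digraphs, \emph{Discrete Math.} 310 (2010), 1424--1428.

\bibitem{BW} J. Bang-Jensen and S. Wei, Degree conditions for $k$-strong
orientations of digraphs, arXiv:2609.36551 (2026).

\bibitem{BIM} G. Borradaile, J. Iglesias, T. Migler, A. Ochoa, G. Wilfong and
L. Zhang, Egalitarian graph orientations, \emph{J. Graph Algorithms Appl.} 21
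(2017), 687--708.

\bibitem{DF} M. Delcourt and A. Ferber, On a conjecture of Thomassen,
\emph{Electron. J. Combin.} 22(3) (2015), \#P3.2.

\bibitem{FM} A. Frank and K. Murota, Decreasing minimization on M-convex sets:
background and structures, \emph{Math. Program.} 195 (2022), 977--1025.

\bibitem{GJKV} D. Garamv\"olgyi, T. Jord\'an, Cs. Kir\'aly and S. Vill\'anyi,
Highly connected orientations from edge-disjoint rigid subgraphs,
arXiv:2401.12670 (2024).

\bibitem{Guo} Y. Guo, Spanning local tournaments in locally semicomplete
digraphs, \emph{Discrete Appl. Math.} 79 (1997), 119--125.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random
variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Jac} B. Jackson, Some remarks on arc-connectivity, vertex splitting,
and orientation in graphs and digraphs, \emph{J. Graph Theory} 12 (1988),
429--436.

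\bibitem{T89} C. Thomassen, Configurations in graphs of large minimum degree,
connectivity, or chromatic number, \emph{Ann. New York Acad. Sci.} 555 (1989),
402--412.

\bibitem{WQY} K. Wang, Y. Qi and J. Yan, Spanning 3-strong tournaments in
5-strong semicomplete digraphs, \emph{Discrete Math.} 347 (2024).

\bibitem{ZBZY} J. Zhou, J. Bang-Jensen, T. Zhou and J. Yan, Highly connected
spanning oriented subdigraphs in generalizations of semicomplete digraphs,
arXiv:2607.17150 (2026).

\end{thebibliography}

\end{document}
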